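\documentclass{amsart}

\usepackage{hyperref}
\usepackage{amsmath,amssymb,amsthm,bm}

\title{The algebraic Mackey deformation is piecewise constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremintro}{Theorem}
\newtheorem{corollaryintro}[theoremintro]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}{Convention}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
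\newcommand{\fu}{\mathfrak{u}}
\newcommand{\bg}{\bm{\mathfrak{g}}}
\newcommand{\ba}{\bm{\mathfrak{a}}}
\newcommand{\bn}{\bm{\mathfrak{n}}}
\newcommand{\bl}{\bm{\mathfrak{l}}}
\newcommand{\bu}{\bm{\mathfrak{u}}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bI}{\bm{I}}
\newcommand{\bA}{\bm{A}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\begin{abstract}
This paper gives a short proof of a theorem of Gaudillot-Estrada: the Hecke algebra over $\CC[t]$ that contracts a real reductive group to its Cartan motion group has a piecewise constant primitive spectrum, the pieces being cut out by the length of the $K$-types. We show that the pieces are already constant as algebras. The proof rests on Kostant's cohomology theorem, the convexity of a polytope and a computation in $\mathfrak{sl}_2$. It uses no classification of representations.
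\end{abstract}

\maketitle

\section*{Introduction}

Mackey \cite{Mackey} proposed that the representations of a real reductive group $G$ should match those of its Cartan motion group $G_0$. Higson made this precise for complex groups \cite{Higson08,Higson11}, and Afgoustidis did so in general \cite{Afgoustidis}. The algebraic families of Bernstein--Higson--Subag \cite{BHS} join $G$ and $G_0$ in a single object, which Subag \cite{Subag} used to describe the correspondence for $\mathrm{SL}_2(\RR)$. Recently, Gaudillot-Estrada \cite{GE} traced the correspondence between admissible duals back to a property of the Hecke algebra of this family. Our aim is to give a simpler proof of the main theorem of that paper.

Let $K$ be a maximal compact subgroup of $G$ and let $\fg=\fk\oplus\fs$ be the complexified Cartan decomposition. The \emph{algebraic Mackey deformation} is the pair $(\bg,K)$, where $\bg=\fk[t]\oplus t\fs[t]$. Its Hecke algebra $\bU$ is a $\CC[t]$-algebra whose fibers at $1$ and $0$ are the Hecke algebras of $G$ and $G_0$. Write $l_0<l_1<\cdots$ for the lengths of the $K$-types and $\chi_n\in\bU$ for the idempotent attached to the $K$-types of length at most $l_n$, with $\chi_{-1}=0$. Put
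\[
\bI_n=\bU\chi_n\bU,\qquad \bA_n=\chi_n(\bI_n/\bI_{n-1})\chi_n .
\]
We prove the following for every $n\in\mathbb{N}$.

\begin{theoremintro}\label{main}
There are a $\CC$-algebra $B_n$ and an isomorphism of $\CC[t]$-algebras
\[
\bm{\pi}_n:\bA_n\longrightarrow B_n[t].
\]
In particular, $J\mapsto\bm{\pi}_n^{-1}(J)$ is a homeomorphism from the primitive spectrum of $B_n[t]$ onto that of $\bA_n$, for the Jacobson topologies.
\end{theoremintro}

The existence of a morphism with the second property is \cite[Theorem 1]{GE}. Specializing the isomorphism at $t=1$ and $t=0$ gives the next statement.

\begin{corollaryintro}\label{fibers}
The $n$-th subquotients of the Hecke algebras of $G$ and $G_0$ are isomorphic as algebras.
\end{corollaryintro}

The proof in \cite{GE} compares simple modules one at a time. It develops parabolic induction in families and a finiteness theorem over a deformed center. It then relies on Vogan's classification \cite{VoganAnnals,VoganGreen}, the Champetier--Delorme classification for $G_0$ \cite{CD}, the bijection of \cite{Afgoustidis}, Delorme's theorem on Harish-Chandra homomorphisms \cite{Delorme84} and a theorem of Baum--Nistor \cite{BN}. Our proof needs none of these, and never considers a simple module of $\bU$.

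Instead, we sort the $K$-types into finite classes according to their position relative to a polytope. To each class corresponds a subgroup $L$, the centralizer of an element of $\fk$. Lie algebra cohomology maps the corner of $\bU$ defined by the class onto a corner of the Hecke algebra of $L$. The main observation is that the kernel of this map is generated by shorter $K$-types, which follows from a few lines of homological algebra (Proposition~\ref{key}). The corner for $L$ is constant, by a version of the Harish-Chandra isomorphism. Beyond the structure theory of reductive groups, the only results we quote are Kostant's theorem \cite{Kostant} and the Hochschild--Serre spectral sequence \cite{HS}.

Several of these ideas have known sources. The passage from a lowest $K$-type to a fine type of $L$ by cohomology is Vogan's \cite{VoganAnnals}, and Lemma~\ref{vogan} is his spectral sequence argument. Our parameter $\lambda(\mu)$ is a reformulation of his; describing it by a nearest point goes back to Carmona \cite{Carmona}, see also \cite{SRV}. The images of the resulting homomorphisms for $G$ were determined by Delorme \cite{Delorme84}. At $t=0$, Proposition~\ref{key} is modelled on the semi-orthogonal decompositions of \v{S}penko--Van den Bergh \cite{SVdB}, and Definition~\ref{narrow} is a window condition as in \cite{HLS}. The last step of the proof of Theorem~\ref{HC} is an instance of the Chevalley theorem for covariants of Broer \cite{Broer} and Oda \cite[Theorem 1.3]{Oda}; we include a proof.

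Section~\ref{sec1} introduces the Hecke algebra and the polytope. Section~\ref{sec2} proves the Harish-Chandra isomorphism, and Section~\ref{sec3} the reduction to $L$ and Theorem~\ref{main}. Appendix~\ref{app}, which is not needed for Theorem~\ref{main}, shows that the particular morphism constructed in \cite{GE} is an isomorphism too. This settles a question left open there.

\section{The Hecke algebra and the geometry of $K$-types}\label{sec1}

We fix notation (Subsection~\ref{conv}), describe the projective modules with which we compute (Subsection~\ref{proj}), and sort the $K$-types into classes (Subsection~\ref{poly}).

\subsection{Conventions on real reductive groups}\label{conv}
The group $G$ need not be connected or linear. Lie algebras are complexified, and a subscript $\RR$ denotes the real form. Let $\theta$ be the Cartan involution and $K^\circ$ the identity component of $K$. Fix a symmetric bilinear form $(\cdot|\cdot)$ on $\fg$, invariant under $G$ and $\theta$ and positive definite on $\fs_\RR\oplus i\fk_\RR$. We use it to view $S(\fs)$ as the algebra of polynomial functions on $\fs$.

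Let $\ft_\RR$ be a Cartan subalgebra of $\fk_\RR$. We regard weights as elements of the Euclidean space $i\ft_\RR$. Fix positive roots for $(\fk,\ft)$, with half sum $\rho_c$, and let $W_K$ be the Weyl group of $(\fk,\ft)$. If $\Gamma$ is the subgroup of $K$ preserving $\ft$ and the positive roots, then $K=K^\circ\Gamma$, and the highest weights of a $K$-type form one $\Gamma$-orbit. The \textbf{length} of a $K$-type with highest weight $\mu$ is $|\mu+2\rho_c|^2$.

\begin{convention}
For a subalgebra $\mathfrak{h}$ of $\fg$, we write $\bm{\mathfrak{h}}=\bg\cap\mathfrak{h}[t]$. These Lie algebras are graded by the degree in $t$. Their enveloping algebras and cochain complexes are taken over $\CC[t]$.
\end{convention}

\subsection{The Hecke algebra and its projective modules}\label{proj}
Let $U(K)$ be the direct sum of the endomorphism algebras of the $K$-types. Let $\chi_\tau$ be the unit of the summand indexed by $\tau$, and put $\chi_F=\sum_{\tau\in F}\chi_\tau$ for a finite set $F$. The Hecke algebra is $\bU=U(\bg)\otimes_{U(\fk)}U(K)$, and its nondegenerate modules are the $(\bg,K)$-modules, as in \cite[Chapter I]{KV}. It has an antilinear anti-involution $*$ that fixes $t$, inverts the elements of $K$ and is $-1$ on $\fk_\RR\oplus t\fs_\RR$. This involution fixes every $\chi_\tau$.

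For a finite-dimensional representation $V$ of $K$, put
\[
P(V)=U(\bg)\otimes_{U(\fk)}V,\qquad\text{so that}\qquad \Hom_{\bg,K}(P(V),X)=\Hom_K(V,X).
\]
For $V=U(K)\chi_F$ we have $P(V)=\bU\chi_F$ and $\End P(V)=(\chi_F\bU\chi_F)^{\mathrm{op}}$. By the Poincar\'e--Birkhoff--Witt theorem, $P(V)$ and $\End P(V)$ are graded free $\CC[t]$-modules. Their reductions modulo $t$ are $S(\fs)\otimes V$ and $(S(\fs)\otimes\End V)^K$. The following form of Nakayama's lemma lets us compute modulo $t$.

\begin{lemma}\label{nakayama}
Consider graded $\CC[t]$-modules whose degrees are bounded below.
\begin{enumerate}
\item If $Y$ is a graded submodule of $X$ and $Y+tX=X$, then $Y=X$.
\item A homogeneous map between bounded complexes of free modules is a quasi-isomorphism if its reduction modulo $t$ is one.
\end{enumerate}
\end{lemma}

\begin{proof}
Such a module vanishes if $t$ acts surjectively on it. Apply this to $X/Y$ and to the cohomology of the mapping cone.
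\end{proof}

\subsection{Classes of $K$-types}\label{poly}
Let $\Delta$ be the list of nonzero weights of $\ft$ in $\fg$, repeated according to multiplicity. It is stable under $\beta\mapsto-\beta$. Consider the polytope
\[
\Omega=\Big\{\tfrac12\sum_{\beta\in\Delta}a_\beta\beta \;:\; 0\le a_\beta\le1\Big\},
\]
which is stable under $W_K$ and $\Gamma$. For $\lambda\in i\ft_\RR$, let $\Delta_\lambda^+$ be the list of those $\beta$ with $(\beta|\lambda)>0$, and let $\rho_\lambda$ be its half sum. The maximum of $(\cdot|\lambda)$ on $\Omega$ is
\[
\omega(\lambda)=\tfrac14\sum_{\beta\in\Delta}|(\beta|\lambda)| .
\]
It is attained on the face $\rho_\lambda+\Omega_\lambda$, where $\Omega_\lambda$ is defined like $\Omega$ from the weights orthogonal to $\lambda$.

All vertices of $\Omega$ have the same norm. Indeed, the centralizer of $\ft$ is a Cartan subalgebra of $\fg$ \cite[Proposition 6.60]{Knapp}. A vertex is $\rho_\lambda$ for a generic $\lambda$, and this is the half sum of a $\theta$-stable positive system for that Cartan subalgebra.

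For $v\in i\ft_\RR$, let $\pr(v)$ be the point of $\Omega$ nearest to $v$ and put $\lambda_v=v-\pr(v)$. Then $\pr(v)$ maximizes $(\cdot|\lambda_v)$ on $\Omega$. So, writing $\lambda=\lambda_v$,
\begin{equation}\label{face}
v\in\lambda+\rho_\lambda+\Omega_\lambda,\qquad (v|\lambda)=|\lambda|^2+\omega(\lambda).
\end{equation}

\begin{lemma}\label{convex}
Let $v\in i\ft_\RR$ and $\lambda=\lambda_v$.
\begin{enumerate}
\item If $|\lambda_{v'}|\le|\lambda|$, then $(v'|\lambda)\le(v|\lambda)$, with equality if and only if $\lambda_{v'}=\lambda$.
\item If $v$ is dominant and regular for $\fk$, then $\lambda$ is dominant.
\item If $\delta$ is the sum of a nonempty sublist of $\Delta^+_\lambda$, then $|\lambda_{v-\delta}|<|\lambda|$ and $|v-\delta|<|v|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(v'|\lambda)\le(\lambda_{v'}|\lambda)+\omega(\lambda)$, so (1) follows from \eqref{face} and the Cauchy--Schwarz inequality. Applying (1) to the reflection of $v$ in a root $\alpha$ of $\fk$ gives $(v|\alpha)(\lambda|\alpha)\ge0$, whence (2).

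For (3), let $x$ be a point of the face $\rho_\lambda+\Omega_\lambda$. It has $a_\beta=1$ and $a_{-\beta}=0$ for all $\beta\in\Delta_\lambda^+$. Exchanging these two values for each $\beta$ in the sublist shows that $x-\delta\in\Omega$. Taking $x=\pr(v)$ gives $|\lambda_{v-\delta}|\le|\lambda|$. In case of equality, $\pr(v)-\delta$ would be the point nearest to $v-\delta$, so that $\lambda_{v-\delta}=\lambda$. This contradicts (1), since $(\delta|\lambda)>0$.

The function $|x-\delta|^2-|x|^2$ is affine in $x$. It is nonpositive at the vertices of the face, because these have maximal norm in $\Omega$. So it is nonpositive at $x=\pr(v)$, and $|v-\delta|^2-|v|^2\le-2(\lambda|\delta)<0$.
\end{proof}

\begin{definition}
For a dominant weight $\mu$, put $\lambda(\mu)=\lambda_{\mu+2\rho_c}$. The \textbf{level} of a $K$-type with highest weight $\mu$ is $|\lambda(\mu)|$. Let $\widehat K_\lambda$ be the set of $K$-types having a highest weight $\mu$ with $\lambda(\mu)=\lambda$. The nonempty sets $\widehat K_\lambda$ are called \textbf{classes}.

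We write $\tau'\prec\tau$ if $\tau'$ has both strictly smaller length and strictly smaller level than $\tau$, and we put $\chi_{\prec\tau}=\sum_{\tau'\prec\tau}\chi_{\tau'}$.
\end{definition}

The classes are finite. They partition the set of $K$-types, because $\mu\mapsto\lambda(\mu)$ commutes with $\Gamma$. For $\mathrm{SL}_2(\RR)$, we have $\Omega=[-1,1]$, and the classes are $\{-1,0,1\}$ and the singletons $\{k\}$ with $|k|\ge2$.

\section{The Harish-Chandra isomorphism along the deformation}\label{sec2}

This section shows that $\End P(Z)$ is constant when the weights of $Z$ are small enough. We first examine such representations in real rank one (Subsection~\ref{subnarrow}), then prove the isomorphism (Subsection~\ref{subHC}).

\subsection{Narrow representations}\label{subnarrow}
If $H\in i\fk_\RR$ and $\mathfrak{v}\subset\fg$ is stable under $\ad H$, let $|H|_{\mathfrak{v}}$ be the sum of the absolute values of the eigenvalues of $\ad H$ on $\mathfrak{v}$.

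\begin{definition}\label{narrow}
A finite-dimensional representation $Z$ of $K$ is \textbf{narrow} if, for every $H\in i\fk_\RR\cap[\fg,\fg]$, the eigenvalues of $H$ on $Z$ are at most
\[
\eta(H)=\tfrac14\big(|H|_\fs-|H|_\fk\big).
\]
\end{definition}

Let $\fa_\RR$ be a maximal abelian subspace of $\fs_\RR$, with centralizer $\fm$ in $\fk$ and normalizer $M'$ in $K$. Choose positive restricted roots. Let $\fn$ be the sum of their root spaces and $\rho$ their half sum, counted with multiplicity.

For a simple restricted root $\alpha$, the centralizer of $\ker\alpha$ in $\fg_\RR$ has a unique noncompact simple ideal $\fg_{\alpha,\RR}$, which has real rank one. Put $\fk_\alpha=\fk\cap\fg_\alpha$, and let $K_\alpha\subset K$ be the corresponding analytic subgroup. Let $H_\alpha\in\fa_\RR$ be the coroot and let $n_\alpha\in K_\alpha\cap M'$ induce the reflection in $\alpha$.

If $\fg_{\alpha,\RR}\cong\mathfrak{sl}_2(\RR)$, we choose a standard triple $(H_\alpha,X_\alpha,Y_\alpha)$ in it with $Y_\alpha=-\theta X_\alpha$. We then put $h_\alpha=-i(X_\alpha-Y_\alpha)$ and take $n_\alpha=\exp(i\pi h_\alpha/2)$.

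\begin{lemma}\label{rankone}
Let $Z\neq0$ be narrow. Then $\fm$ is abelian and $\fm\cap[\fg,\fg]$ annihilates $Z$. For each simple $\alpha$, either $\fk_\alpha$ annihilates $Z$, or $\fg_{\alpha,\RR}\cong\mathfrak{sl}_2(\RR)$ and the eigenvalues of $h_\alpha$ on $Z$ lie in $[-1,1]$.
\end{lemma}

\begin{proof}
Suppose that $x\in\fa_\RR$ commutes with $H$. Then $\ad x$ induces an $H$-equivariant isomorphism $\fk/\fk^x\to\fs/\fs^x$, where the superscript denotes the centralizer. So $\eta(H)$ may be computed in $\fg^x$.

Take $x$ regular and $H\in i\fm_\RR\cap[\fg,\fg]$. Then $\eta(\pm H)=-\frac14|H|_\fm\le0$. Narrowness, applied to $H$ and $-H$, forces $H$ to annihilate $Z$ and to be central in $\fm$. This proves the first assertion.

The simple Lie algebras of real rank one with abelian $\fm$ are $\mathfrak{sl}_2(\RR)$, $\mathfrak{sl}_2(\CC)$ and $\mathfrak{su}(2,1)$. In the last two, $\fm\cap\fg_\alpha$ is spanned by $\mathrm{diag}(i,-i)$ in $\mathfrak{su}(2)$ and by $\mathrm{diag}(i,-2i)$ in $\mathfrak{u}(2)$, respectively. It thus generates $\fk_\alpha$ as an ideal, and $\fk_\alpha$ annihilates $Z$. In the first case, a generic $x\in\ker\alpha$ gives $\eta(\pm h_\alpha)=1$.
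\end{proof}

\subsection{The isomorphism}\label{subHC}
Since $\bg=\bn\oplus\ba\oplus\fk[t]$, we have $P(Z)/\bn P(Z)=U(\ba)\otimes Z$. Identify $U(\ba)$ with $S(\fa)[t]$ by
\[
tH\longmapsto H+t\rho(H)\qquad(H\in\fa).
\]
Letting endomorphisms act on the quotient, we get a morphism of graded $\CC[t]$-algebras
\[
\gamma:\End P(Z)\longrightarrow\big(S(\fa)\otimes\End Z\big)[t].
\]
It sends $T\in\End_K Z$ to $1\otimes T$. Modulo $t$, it is the restriction to $\fa$ of $K$-equivariant polynomial maps $\fs\to\End Z$. This restriction is injective, because $\fs_\RR=K\cdot\fa_\RR$, and it takes values in
\[
B(Z)=\big(S(\fa)\otimes\End Z\big)^{M'}.
\]

\begin{theorem}\label{HC}
If $Z$ is narrow, $\gamma$ is an isomorphism of $\End P(Z)$ onto $B(Z)[t]$.
\end{theorem}

\begin{proof}
\textit{Step 1: real rank one.} Let $\alpha$ be simple. Put $\fl_\alpha=\fg_\alpha\oplus\ker\alpha$, $\fs_\alpha=\fs\cap\fl_\alpha$ and $P_\alpha=U(\bl_\alpha)\otimes_{U(\fk_\alpha)}Z$. Define $\gamma_\alpha$ on $\End_{\bl_\alpha}P_\alpha$ as above, using $\fn\cap\fl_\alpha$ and the same $\rho$. Let $B_\alpha$ be the algebra of fixed points of $n_\alpha$ in $S(\fa)\otimes\End Z$. We claim that the image of $\gamma_\alpha$ is $B_\alpha[t]$.

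In the $\mathfrak{sl}_2(\RR)$ case, write $Z_a$ for the eigenspaces of $h_\alpha$. Then $n_\alpha$ acts on $\Hom(Z_a,Z_b)$ by $e^{i\pi(b-a)/2}$, and $|a|,|b|\le1$. So, by Lemma~\ref{rankone}, the algebra $B_\alpha$ is always generated by $\End_{\fk_\alpha}Z$, $\ker\alpha$, $H_\alpha^2$ and, in the $\mathfrak{sl}_2(\RR)$ case, the elements $H_\alpha\otimes T$ with $T\in\Hom(Z_{\pm1},Z_{\mp1})$.

Each generator is in the image. This is clear for $\End_{\fk_\alpha}Z$, and for $\ker\alpha$, which is central in $\fl_\alpha$. Next, $\fm\cap\fg_\alpha$ annihilates $Z$. Hence $t^2$ times the Casimir element of $\fg_\alpha$ acts on the quotient of $P_\alpha$ as a nonzero multiple of $(tH_\alpha)^2-2t\rho(H_\alpha)(tH_\alpha)$, which our identification turns into $H_\alpha^2-t^2\rho(H_\alpha)^2$. Finally, in the $\mathfrak{sl}_2(\RR)$ case, the elements
\[
e_\pm=H_\alpha\pm i(X_\alpha+Y_\alpha)=H_\alpha\pm2iX_\alpha\pm h_\alpha
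\]
lie in $\fs_\alpha$ and satisfy $[h_\alpha,e_\pm]=\pm2e_\pm$. So $z\mapsto te_\pm\otimes Tz$ defines an endomorphism of $P_\alpha$. In the quotient it becomes $z\mapsto(tH_\alpha-t)\otimes Tz$. As $\rho(H_\alpha)=1$, its image under $\gamma_\alpha$ is $H_\alpha\otimes T$.

Thus the image contains $B_\alpha[t]$. Modulo $t$, the map $\gamma_\alpha$ is the restriction to $\fa$ of $K_\alpha$-equivariant polynomial maps on $\fs_\alpha$, so it is injective with values in $B_\alpha$. The graded submodule $\gamma_\alpha^{-1}(B_\alpha[t])$ is therefore everything modulo $t$. Lemma~\ref{nakayama}(1) proves the claim.

\smallskip
\textit{Step 2: the inclusion.} Let $\fn'$ be the sum of the positive root spaces other than those of $\alpha$ and $2\alpha$. By the Poincar\'e--Birkhoff--Witt theorem, $P(Z)/\bn'P(Z)=P_\alpha$. So $\gamma$ factors through $\gamma_\alpha$, and its image is fixed by $n_\alpha$. By construction, the image is also fixed by the stabilizer of $\fn$ in $M'$. This stabilizer and the $n_\alpha$ generate $M'$, so $\gamma$ takes values in $B(Z)[t]$.

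\smallskip
\textit{Step 3: surjectivity modulo $t$.} By Lemma~\ref{nakayama}(2), it remains to extend any $\phi\in B(Z)$ to an equivariant polynomial map on $\fs$. We may assume that there are restricted roots, since otherwise $\fs=\fa$.

A regular $x\in\fa$ satisfies $\fs^x=\fa$ and $\fs=\fa\oplus[\fk,x]$. The normalizer of $\fa$ in the complexification $K_\CC$ is $M'_\CC$, so $K_\CC\times_{M'_\CC}\fa_{\mathrm{reg}}\to\fs$ is an open embedding. Thus $\phi$ extends to an equivariant rational map $\tilde\phi$ on $\fs$. Let $q$ be the least common denominator of its entries. The group $K$ acts on $q$ by a unitary character.

Let $\alpha$ be simple, and let $x\in\fa$ be a point at which no root vanishes, except possibly the multiples of $\alpha$. Then $\fs=\fs_\alpha+[\fk,x]$, so the action map $K_\CC\times\fs_\alpha\to\fs$ is a submersion at $(1,x)$. By Step 1, $\phi$ extends to a $K_\alpha$-equivariant polynomial map $\phi_\alpha$ on $\fs_\alpha$. The pullback of $\tilde\phi$ by the action map is the regular map $(k,y)\mapsto k\cdot\phi_\alpha(y)$, since the two agree for $y$ in the Zariski dense set $K_\alpha\cdot\fa_{\mathrm{reg}}$. Hence $\tilde\phi$ has no pole at $x$, that is, $q(x)\ne0$.

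The $M'$-conjugates of such points $x$ cover $\fa$ outside a subset of codimension two. So $q$ is constant on $\fa$. Then $|q|$ is constant on $\fs_\RR=K\cdot\fa_\RR$, and $q$ is constant.
\end{proof}

\section{Structure of the algebraic Mackey deformation}\label{sec3}

We attach a cohomological functor to each class (Subsection~\ref{functor}), use it to compute the corresponding corner of $\bU$ (Subsection~\ref{reduction}), and conclude (Subsection~\ref{conclusion}).

\subsection{The cohomological functor of a class}\label{functor}
Fix a class $\widehat K_\lambda$. By Lemma~\ref{convex}(2), $\lambda$ is dominant. Let $L$ be the centralizer of $\lambda$ in $G$. It is a real reductive group with maximal compact subgroup $K_L=K\cap L$, and its polytope is $\Omega_\lambda$. We write $P_L$ for its projective modules. Let $\fu=\fu_\fk\oplus\fu_\fs$ be the sum of the eigenspaces of $\ad\lambda$ in $\fg=\fk\oplus\fs$ with positive eigenvalue, and let $r=\dim\fu_\fs$. The list of weights of $\fu$ is $\Delta_\lambda^+$.

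By \eqref{face}, the number $m=(\mu|\lambda)$ is the same for all $\mu$ with $\lambda(\mu)=\lambda$. Let $V$ be a finite-dimensional representation of $K$ whose $K$-types have level at most $|\lambda|$. By Lemma~\ref{convex}(1), the eigenvalues of $\lambda$ on $V$ are at most $m$. The eigenspace $V_m$ is therefore annihilated by $\fu_\fk$. Its highest weights as a representation of $K_L$ are the highest weights $\mu$ of $V$ with $\lambda(\mu)=\lambda$. Put
\[
V^\flat=V_m\otimes\Lambda^r\fu_\fs^*.
\]
This representation of $K_L$ is zero if $V$ has no $K$-type in $\widehat K_\lambda$.

\begin{lemma}\label{flatnarrow}
The representation $V^\flat$ is narrow for $L$.
\end{lemma}

\begin{proof}
Let $\rho_c^L$ be the half sum of the positive roots of $\fk\cap\fl$. A highest weight $\mu$ of $V_m$ gives a highest weight $\mu^\flat$ of $V^\flat$, and by \eqref{face},
\begin{equation}\label{shift}
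\mu^\flat+2\rho^L_c=\mu+2\rho_c-2\rho_\lambda\in\lambda-\rho_\lambda+\Omega_\lambda .
\end{equation}
Let $H\in i(\fk\cap\fl)_\RR\cap[\fl,\fl]$. After conjugation in $K_L$, we may assume that $H$ lies in $i\ft_\RR$ and is dominant for $\fk\cap\fl$. Both $\lambda$ and $\rho_\lambda$ are restrictions of characters of $\fl$, so they vanish on $H$. Hence
\[
(\mu^\flat|H)\le\tfrac14|H|_\fl-2(\rho_c^L|H)=\tfrac14|H|_\fl-\tfrac12|H|_{\fk\cap\fl}=\tfrac14\big(|H|_{\fs\cap\fl}-|H|_{\fk\cap\fl}\big).\qedhere
\]
\end{proof}

For a $(\bg,K)$-module $X$ and $j\in\mathbb{Z}$, let $\Phi^j(X)$ be the eigenspace of $\lambda$ in $H^{r+j}(\bu,X)$ for the eigenvalue $m-\mathrm{tr}(\ad\lambda|\fu_\fs)$. It is an $(\bl,K_L)$-module. The functors $\Phi^j$ commute with direct sums, vanish for large $j$, and turn short exact sequences into long exact sequences.

As $\bu$ is free over $\CC[t]$ on $\fu_\fk\oplus t\fu_\fs$, we can write the cochain complex as
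\[
C^\bullet(\bu,X)=X\otimes\Lambda\fu_\fk^*\otimes\Lambda\fu_\fs^* .
\]
Since $\fu_\fk$ is a subalgebra, the differential does not lower the degree in $\fu_\fs^*$. The cochains of degree $r$ in $\fu_\fs^*$ form the subcomplex $C^\bullet(\fu_\fk,X)\otimes\Lambda^r\fu_\fs^*$. In particular, the elements of $X^{\fu_\fk}\otimes\Lambda^r\fu_\fs^*$ are cocycles. Restriction to $V_m$ thus gives a map, natural in $X$,
\[
\Hom_K(V,X)\longrightarrow\Hom_{K_L}\big(V^\flat,\Phi^0(X)\big),\qquad\phi\longmapsto\phi^\flat .
\]

\begin{lemma}\label{koszul}
Let $V$ be as above and let $\iota:V\to P(V)$ be the inclusion. Then $\Phi^j(P(V))=0$ for $j\ne0$, and $\iota^\flat$ extends to an isomorphism $P_L(V^\flat)\to\Phi^0(P(V))$.
\end{lemma}

\begin{proof}
The cocycles defining $\iota^\flat$ give a homogeneous $(\bl,K_L)$-linear chain map from $P_L(V^\flat)$, placed in degree $r$, to the relevant eigenspace of $C^\bullet(\bu,P(V))$. We must show that it is a quasi-isomorphism. By Lemma~\ref{nakayama}(2), we may work modulo $t$.

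There $\fu_\fs$ is an abelian ideal of $\bu/t\bu$, acting on $S(\fs)\otimes V$ by multiplication. Its cochain complex is a Koszul complex. Its only cohomology is $S(\fs/\fu_\fs)\otimes V\otimes\Lambda^r\fu_\fs^*$, in degree $r$. By the Hochschild--Serre spectral sequence, the cohomology of $\bu/t\bu$ in degree $r+j$ is
\[
H^j\big(\fu_\fk,S(\fs/\fu_\fs)\otimes V\big)\otimes\Lambda^r\fu_\fs^* .
\]
The eigenvalues of $\lambda$ are negative on $\fu_\fk^*$, nonpositive on $\fs/\fu_\fs$ and at most $m$ on $V$. So the eigenspace for $m$ in $\Lambda^j\fu_\fk^*\otimes S(\fs/\fu_\fs)\otimes V$ is zero for $j\neq0$, and is $S(\fs\cap\fl)\otimes V_m$ for $j=0$. Our map induces an $S(\fs\cap\fl)$-linear endomorphism of $S(\fs\cap\fl)\otimes V^\flat$ that fixes $V^\flat$, hence the identity.
\end{proof}

\subsection{Reduction to the subgroup $L$}\label{reduction}
In the next two statements, $\tau$ is an element of $\widehat K_\lambda$ and $V$ is $\tau$-isotypic. We write $\Psi^j(X)=\Hom_{K_L}(V^\flat,\Phi^j(X))$.

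We use the following part of Kostant's theorem \cite{Kostant}. Let $E$ be an irreducible $\fk$-module with highest weight $\nu$. Then every highest weight of the $(\fk\cap\fl)$-module $H^q(\fu_\fk,E)$ has the form $w(\nu+\rho_c)-\rho_c$, where $w\in W_K$ and $\rho_c-w\rho_c$ is a sum of $q$ distinct roots of $\fu_\fk$.

\begin{lemma}\label{vogan}
Suppose that $X$ has no $K$-type $\tau'\prec\tau$. Then $\Psi^j(X)=0$ for $j\ne0$, and $\phi\mapsto\phi^\flat$ is a bijection $\Hom_K(V,X)\to\Psi^0(X)$.
\end{lemma}

\begin{proof}
Filter $C^\bullet(\bu,X)$ by the degree $p$ in $\fu_\fs^*$, and then by the eigenvalue of $\lambda$ on $\Lambda^p\fu_\fs^*$. This finite filtration is stable under $K_L$. Its associated graded is the direct sum of the complexes $C^\bullet(\fu_\fk,X)\otimes\Lambda^p\fu_\fs^*$. After applying $\Hom_{K_L}(V^\flat,-)$, these have cohomology
\[
\Hom_{K_L}\big(V_m\otimes\Lambda^{r-p}\fu_\fs^*,\;H^q(\fu_\fk,X)\big).
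\]
Suppose that a $K$-type $\tau'$ of $X$ contributes to this space. A highest weight of $V_m\otimes\Lambda^{r-p}\fu_\fs^*$ is a highest weight $\mu$ of $V_m$ minus a sum of $r-p$ members of the list of weights of $\fu_\fs$. By Kostant's theorem, $\tau'$ has a highest weight $\nu$ such that
\[
w(\nu+2\rho_c)=\mu+2\rho_c-\delta,
\]
where $w\in W_K$ and $\delta$ is the sum of a sublist of $\Delta^+_\lambda$ with $r-p+q$ members. If this sublist were nonempty, Lemma~\ref{convex}(3) would give $\tau'\prec\tau$. So only $p=r$, $q=0$ contributes. Thus $\Psi^j(X)=0$ for $j\ne0$, and $\Psi^0(X)=\Hom_{K_L}(V_m,X^{\fu_\fk})$.

It remains to identify the last space with $\Hom_K(V,X)$ by restriction. Put $V'=U(\fk)V_m$. By highest weight theory, $\Hom_{K_L}(V_m,X^{\fu_\fk})=\Hom_{K^\circ K_L}(V',X)$. Now $V'$ is the sum of the $K^\circ$-isotypic components of $V$ whose highest weight satisfies $\lambda(\mu)=\lambda$. An element of $\Gamma$ either fixes $\lambda$, and then lies in $K_L$, or moves $V'$ to a sum of other components. So $V$ is induced from the representation $V'$ of $K^\circ K_L$, and Frobenius reciprocity concludes the proof.
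\end{proof}

\begin{proposition}\label{key}
For every $(\bg,K)$-module $X$, the map $\phi\mapsto\phi^\flat$ from $\Hom_K(V,X)$ to $\Psi^0(X)$ is surjective. Its kernel is $\Hom_K(V,X')$, where $X'=\bU\chi_{\prec\tau}X$.
\end{proposition}

\begin{proof}
The submodule $X'$ is a quotient of a direct sum of modules $P(\tau')$ with $\tau'\prec\tau$. All the $\Psi^j$ vanish on such a sum, by Lemma~\ref{koszul}. Lemma~\ref{vogan} applies to $X/X'$.

Suppose that the functor $\Psi^{j+1}$ is zero, as it is for large $j$. Then $\Psi^j$ is right exact. Hence $\Psi^j(X')=0$ and $\Psi^j(X)\to\Psi^j(X/X')$ is bijective, for every $X$. If $j>0$, Lemma~\ref{vogan} shows that $\Psi^j$ is zero as well. By descending induction we reach $j=0$, where we get $\Psi^0(X)=\Psi^0(X/X')=\Hom_K(V,X/X')$.
\end{proof}

Now let $e=\chi_{\widehat K_\lambda}$ and $V=U(K)e$, so that $P(V)=\bU e$. By Lemma~\ref{koszul}, the functor $\Phi^0$ gives an algebra morphism $\End P(V)\to\End P_L(V^\flat)$. By Lemma~\ref{flatnarrow}, Theorem~\ref{HC} applies to $L$ and $V^\flat$. Composing and passing to opposite algebras, we obtain a morphism of $\CC[t]$-algebras
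\[
\xi:e\bU e\longrightarrow B_\lambda[t],\qquad B_\lambda=B(V^\flat)^{\mathrm{op}}.
\]
It maps $U(K)e$ into $B_\lambda$. We use the same letters for the idempotents of $U(K)e$ and for their images.

\begin{corollary}\label{corner}
\begin{enumerate}
\item The morphism $\xi$ is surjective, and its kernel is the sum of the spaces $\chi_\tau\bU\chi_{\prec\tau}\bU e$ for $\tau\in\widehat K_\lambda$.
\item If $\tau\in\widehat K_\lambda$, and $\tau'\notin\widehat K_\lambda$ has level at most $|\lambda|$, then
\[
\chi_\tau\bU\chi_{\tau'}=\chi_\tau\bU\chi_{\prec\tau}\bU\chi_{\tau'}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
By naturality, the morphism $\End P(V)\to\End P_L(V^\flat)$ is the map $\phi\mapsto\phi^\flat$ on $\Hom_K(V,P(V))$. Apply Proposition~\ref{key} to the components $U(K)\chi_\tau$ of $V$, noting that $\Hom_K(U(K)\chi_\tau,X)=\chi_\tau X$. Taking $X=\bU e$ gives (1). Taking $X=\bU\chi_{\tau'}$ gives (2), because $\Phi^0(X)=0$ by Lemma~\ref{koszul}.
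\end{proof}

\subsection{The main theorem}\label{conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $F$ be the set of $K$-types of length $l_n$. Since $\chi_{n-1}\in\bI_{n-1}$, we have $\bA_n=\chi_F\bU\chi_F/\chi_F\bI_{n-1}\chi_F$. Moreover, $\chi_{\prec\tau}\in\bI_{n-1}$ for every $\tau\in F$.

\smallskip
\textit{Step 1: separating the classes.} Let $\tau,\tau'\in F$ lie in different classes, the level of $\tau'$ being at most that of $\tau$. By Corollary~\ref{corner}(2), $\chi_\tau\bU\chi_{\tau'}\subset\bI_{n-1}$. Applying $*$ gives $\chi_{\tau'}\bU\chi_\tau\subset\bI_{n-1}$. So $\bA_n$ is the product, over the finitely many classes $\widehat K_\lambda$ meeting $F$, of the algebras
\[
f\bU f/f\bI_{n-1}f,\qquad f=\chi_{F\cap\widehat K_\lambda}.
\]

\smallskip
\textit{Step 2: one class.} By Corollary~\ref{corner}(1), $\xi$ maps $f\bU f$ onto $(fB_\lambda f)[t]$, with kernel contained in $\bI_{n-1}$. Put $f'=e\chi_{n-1}$ and $J_\lambda=fB_\lambda f'B_\lambda f$, so that $\xi(f\bU f'\bU f)=J_\lambda[t]$. We claim that $\xi(f\bI_{n-1}f)=J_\lambda[t]$.

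It suffices to show that $\xi(f\bU\chi_{\tau'}\bU f)\subset J_\lambda[t]$ for every $\tau'$ of length less than $l_n$. We use induction on the length of $\tau'$.
\begin{itemize}
\item If $\tau'\in\widehat K_\lambda$, this is clear.
\item If $\tau'\notin\widehat K_\lambda$ has level at most $|\lambda|$, then $f\bU\chi_{\tau'}\bU f\subset\ker\xi$, by the two parts of Corollary~\ref{corner}.
\item If $\tau'$ has level greater than $|\lambda|$, then Corollary~\ref{corner}(2) for the class of $\tau'$ gives $\chi_{\tau'}\bU f\subset\bU\chi_{\prec\tau'}\bU f$, and the induction hypothesis applies.
\end{itemize}
Therefore $\xi$ induces an isomorphism of $f\bU f/f\bI_{n-1}f$ onto $(fB_\lambda f/J_\lambda)[t]$. The theorem follows, with $B_n=\prod_\lambda fB_\lambda f/J_\lambda$.
\end{proof}

\begin{remark}
The isomorphism $\bm\pi_n$ sends the image of $U(K)\chi_n$ into $B_n$. So Theorem~\ref{main} and Corollary~\ref{fibers} also hold for the corners defined by any set of $K$-types of length $l_n$, which are considered in \cite[\S3.4]{GE}.
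\end{remark}

\appendix

\section{Relation with the principal series}\label{app}

The morphism of \cite{GE} is defined through the principal series. We show here that it is an isomorphism, so that our $B_n$ is isomorphic to the algebra used there. Only this appendix uses classification results, and we assume in it that $G$ is a reductive linear group in the sense of \cite{VoganGreen}.

Let $A^1$ and $A^0$ be the fibers of $\bA_n$ at $1$ and $0$. Let $\sigma$ run over the conjugacy classes of cuspidal data whose generalized principal series $I_{\sigma,\nu}$, for $\nu\in\fa_\sigma^*$, have lowest $K$-types of length $l_n$. Let $E_\sigma$ be the sum of these $K$-types in $I_{\sigma,\nu}$. The action on the spaces $E_\sigma$ defines a morphism
\[
\varpi^1:A^1\longrightarrow D=\prod_\sigma\End(E_\sigma)\otimes S(\fa_\sigma).
\]
The morphism of \cite{GE} is the morphism of graded $\CC[t]$-algebras $\bm\varpi:\bA_n\to D[t]$ with fiber $\varpi^1$ at $1$. Its fiber $\varpi^0$ is the action on the corresponding induced representations of $G_0$, where $S(\fs)^K$ acts by restriction to $\fa_\sigma$.

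We use three results. The first two are due to Vogan \cite{VoganAnnals}, \cite[Chapters 4 and 6]{VoganGreen}. The third is due to Delorme \cite[Th\'eor\`eme 3]{Delorme84}, \cite[Remarque 1]{Delorme05}.
\begin{enumerate}
\item[(a)] Each $K$-type of length $l_n$ occurs exactly once in $\bigoplus_\sigma E_\sigma$. Each simple $(\fg,K)$-module with lowest $K$-types of length $l_n$ is a subquotient of some $I_{\sigma,\nu}$.
\item[(b)] Call a $K$-type \emph{fine} if it satisfies the conclusion of Lemma~\ref{rankone}. Two fine $K$-types whose restrictions to the centralizer of $\fa$ in $K$ have a common constituent are lowest $K$-types of the same principal series. In particular, they have the same length.
\item[(c)] The image of $\varpi^1$ is the graded algebra $B_n'=\prod_\sigma(\End(E_\sigma)\otimes S(\fa_\sigma))^{W_\sigma}$ of invariants under the Weyl groups $W_\sigma$.
\end{enumerate}

\begin{proposition}
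The morphism $\bm\varpi$ is an isomorphism of $\bA_n$ onto $B'_n[t]$.
\end{proposition}

\begin{proof}
We first show that $B_n$ has zero Jacobson radical. The vectors $\lambda$ and $\rho_\lambda$ are orthogonal to $\Omega_\lambda$. So, by \eqref{face} and \eqref{shift}, passing from $\mu$ to $\mu^\flat$ changes the length by a constant depending only on $\lambda$. By (b) for $L$, it follows that $fB_\lambda f'=0$, hence $J_\lambda=0$. Thus $B_n$ is a product of algebras of the form $B(Z)^{\mathrm{op}}$. The evaluations of $B(Z)$ at real points have self-adjoint images, so they are semisimple representations, and together they are faithful. The radical is therefore zero.

By Theorem~\ref{main}, $A^0\cong A^1\cong B_n$, compatibly with $U(K)$. By (a), the kernel of $\varpi^1$ annihilates every simple $A^1$-module. So $\varpi^1$ is injective.

Let $\varepsilon$ be a minimal idempotent of $U(K)\chi_\tau$, where $\tau$ occurs in $E_\sigma$. The algebra $\varepsilon A^0\varepsilon\cong\varepsilon A^1\varepsilon$ embeds in $\varepsilon D\varepsilon=S(\fa_\sigma)$. It is thus a domain of transcendence degree at most $\dim\fa_\sigma$. Its image under $\varpi^0$ contains the restriction of $S(\fs)^K$ to $\fa_\sigma$, which has transcendence degree $\dim\fa_\sigma$. So $\varpi^0$ is injective on $\varepsilon A^0\varepsilon$. The right ideal $\varepsilon\ker\varpi^0$ then has square zero, and vanishes. Since the unit of $A^0$ is a sum of such idempotents, $\varpi^0$ is injective.

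It follows that $\bm\varpi$ is injective and that its cokernel in $D[t]$ has no $t$-torsion. A homogeneous element of $D[t]$ therefore lies in the image of $\bm\varpi$ exactly when its value at $t=1$ lies in $\varpi^1(A^1)$. By (c), the image is $B_n'[t]$.
\end{proof}

\end{document}
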